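# Traps *vs.* local structure in the freezing of the Potts model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $q$-state Potts model on periodic lattices after a quench from infinite to low temperature. Chippari and Picco proposed that, for large $q$, the dynamics freezes when the *unitary structure* of the lattice is acyclic and equilibrates when it is cyclic. We prove that both implications fail, for every $q$.

For tubes, that is, lattices periodic in one direction, we obtain the exact criterion. The zero-temperature dynamics freezes if and only if there is a *trap*, a finite set containing more than half of the neighbours of each of its sites. Otherwise the growing length lies between two multiples of $t^{1/2}$, uniformly in $2\le q\le\infty$. This growth law holds on the square and cubic lattices with helical boundary conditions of any width. It follows that no bounded neighbourhood of a site determines whether a lattice freezes.

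Our cyclic counterexamples exist in every dimension, while the acyclic ones are tubes.

## 1 Introduction and motivations

The Potts model [1] describes ordering among $q$ equivalent phases. At large $q$ it is a standard model of grain growth and of foams [2, 3]. Its low-temperature dynamics depends strongly on the lattice. In simulations, domains keep growing on the triangular lattice, whereas on the square and honeycomb lattices they stop at a small size until thermal fluctuations release them [3, 4].

Chippari and Picco [5] found the same arrest on the cubic lattice, which has the coordination number of the triangular one. They proposed to look instead at the unitary structure, formed by a site and its neighbours. It is *cyclic* if the neighbours remain connected to each other when the central site is removed, and *acyclic* otherwise. According to [5], cyclic lattices equilibrate, and acyclic lattices freeze up to a time $e^{J/T}$. The evidence consists of simulations and of an inspection of local blocked configurations. Is this criterion correct? If not, what replaces it?

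The closest rigorous results concern $q=2$. De Santis and Lelli [6] related the fixation of spins on planar lattices to finite stable sets, which we call traps. De Santis [7] proved that on a tube, from a symmetric random start, every Ising spin flips infinitely often if and only if there is no trap. That theorem does not address the decay of the energy. On the nearest-neighbour chain the dynamics is the voter model, for which the $t^{1/2}$ law is classical [8].

For $q\ge3$ the monotonicity and correlation inequalities used in [6, 7] are not available. Moreover, a tube without traps can have many blocked states made of small domains, and one must show that the quench avoids them. We do so in two steps. First, some ordered domains survive at all times, at distances $o(t)$ from each other. Second, such a domain releases energy at a positive rate whenever it touches anything other than an isolated domain wall. Together these facts give the exact criterion and the sharp growth exponent for all $q$.

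Section 2 defines the model. Section 3 gives cyclic lattices that freeze in two and three dimensions. Section 4 states the criterion for tubes and its consequences. Section 5 contains the proofs, and Section 6 our conclusions.

## 2 The model, the dynamics and the low temperature region

A *periodic lattice* is a connected graph $G=(V,E)$, with degrees at most $z$, on which $\mathbb Z^d$ acts freely by automorphisms with finitely many orbits. It is a *tube* if $d=1$. Each site carries one of $q$ colours. An edge is *unsatisfied* if its ends have different colours. With $J=1$, the energy is the number of unsatisfied edges.

The initial colours are independent and uniform. For $q=\infty$ we draw them from $[0,1]$, so that they are all distinct.

Each site has a Poisson clock of rate one. Let $n_a(x)$ be the number of neighbours of $x$ with colour $a$. When its clock rings, $x$ takes colour $a$ with probability proportional to $e^{\beta n_a(x)}$, where $\beta=1/T$. The *low temperature region* is $q\le e^{\beta}$, which is the region $T\le T_s$ of [5].

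At $T=0$, the site chooses uniformly among the colours that maximise $n_a(x)$. We call these updates *allowed*. An allowed update has probability at least $1/z$ and does not increase the energy. A colour held by at least half of the neighbours is always allowed. The case $q=\infty$ is considered only at $T=0$.

Let $\varepsilon(t)$ be the expected fraction of unsatisfied edges at time $t$. The growing length of [5], measured from the ground-state energy, is
$$R(t)=1/\varepsilon(t).$$
At $T=0$, translation invariance gives the energy balance of Nanda, Newman and Stein [9]: $\varepsilon(s)-\varepsilon(t)$ is a constant times the expected energy released per unit cell during $(s,t]$. In particular $\varepsilon$ is non-increasing. We say that the lattice *freezes* if $R(t)$ stays bounded at $T=0$, and that it *equilibrates* if $R(t)\to\infty$.

Let $n_S(x)$ be the number of neighbours of $x$ in a set $S$. A *trap* is a finite non-empty set $S$ such that $n_S(x)>\frac12\deg x$ for all $x\in S$. Its *margin* is
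$$\kappa(S)=\min_{x\in S}\ \min\{\,2n_S(x)-\deg x,\ n_S(x)-1\,\}.$$

The positive constants $c$ and $C$ may change from line to line. They depend on the lattice, and on $S$ where a trap is given, but never on $q$, $T$ or $t$.

## 3 Dynamical behaviour in two and three dimensions

A monochrome trap cannot change at $T=0$. This is the known cause of freezing on the honeycomb lattice, whose hexagons are traps [10]. The following version is uniform in $q$ and $T$.

**Theorem 1.** *Let $G$ be a periodic lattice with a trap of margin $\kappa$. Then $G$ freezes for every $2\le q\le\infty$, with $R(t)\le C$ for all $t$. For $T>0$ in the low temperature region, $R(t)\le C$ for all $t\le e^{\kappa/T}$.*

Traps are compatible with either kind of unitary structure, as four examples show.

**The maple-leaf lattice.** Remove from the triangular lattice a triangular sublattice of spacing $\sqrt7$. Each remaining site loses exactly one neighbour. Its five neighbours form a path, so the lattice is cyclic. The 18 sites at graph distance one or two from a removed site form a trap, since each has at least three of its five neighbours among them. This is one of the Archimedean lattices, on which the Ising quench was simulated in [11].

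**The triakis triangular lattice.** Add a site in every face of the triangular lattice and join it to the three corners. The result is a triangulation, so the neighbours of each site form a closed cycle, as on the triangular lattice itself.

Let $H$ consist of an original site and its six original neighbours. Let $S$ be $H$ together with the added sites having at least two neighbours in $H$. Each added site of $S$ has at least two of its three neighbours in $S$. Each outer site of $H$ has $3+4=7$ of its 12 neighbours in $S$, and the centre has all 12. Thus $S$ is a trap.

**The hypercubic lattice with $m\ge2$ spins per site.** Join two spins if they occupy equal or adjacent sites of $\mathbb Z^d$. This lattice is cyclic, because a second spin on the same site is adjacent to all the other neighbours. A spin of the unit cube $\{0,1\}^d$ has $(d+1)m-1$ neighbours in the cube and $dm$ outside it.

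**The honeycomb lattice with $m$ spins per site.** Join two spins only if they occupy adjacent sites. This lattice is bipartite, hence acyclic. A spin of a hexagon has $2m$ neighbours in the hexagon and $m$ outside it.

| Lattice | Dimension | Unitary structure | $R$ bounded at least up to |
|---|---|---|---|
| Maple leaf | 2 | cyclic | $e^{1/T}$ |
| Triakis triangular | 2 | cyclic | $e^{1/T}$ |
| Hypercubic, $m$ spins per site | any $d$ | cyclic | $e^{(m-1)/T}$ |
| Honeycomb, $m$ spins per site | 2 | acyclic | $e^{m/T}$ |

Table 1: Lattices that freeze for every $q$, by Theorem 1.

A cyclic unitary structure therefore does not imply equilibration. The last two rows also show that the escape time $e^{1/T}$ is not universal in either class.

## 4 Dynamics on tubes

Our main result is the converse of Theorem 1 for tubes, together with the growth law.

**Theorem 2.** *Let $G$ be a tube without traps. At $T=0$, for every $2\le q\le\infty$ and every $t\ge1$,*
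$$c\,t^{1/2}\le R(t)\le C\,t^{1/2}.$$
*Hence a tube freezes if and only if it has a trap, whatever the value of $q$.*

To apply this to the lattices of [5], consider a lattice on $\mathbb Z^d$ with bond vectors $\pm v_1,\pm v_2,\dots$. Identify sites that differ by an element of a subgroup $\Lambda$ of rank $d-1$. Assume that $\Lambda$ has no non-zero vector of graph length at most two. The quotient is then a tube with the same coordination number. Let $h$ be a non-zero integer linear form vanishing on $\Lambda$.

**Corollary 3.** *For every $2\le q\le\infty$, this tube freezes if $h(v_j)=0$ for some $j$. Otherwise $R(t)$ is of order $t^{1/2}$.*

*Proof.* Suppose that no $h(v_j)$ vanishes. In any finite set, a site maximising $h$ has at least half of its neighbours outside the set, so there is no trap.

Suppose that $h(v_i)=0$. The set $S=\{0\le h\le 2\max_j|h(v_j)|\}$ is finite in the quotient. For $x\in S$, it contains both of $x\pm v_i$ and at least one of $x\pm v_j$ for every $j$. So $S$ is a trap. ∎

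Table 2 lists the outcome for width $L\ge3$. The triangular lattice is represented with bonds $(1,0)$, $(0,1)$ and $(1,1)$.

| Lattice | Unitary structure ($L\ge4$) | $\Lambda$ for a straight tube: freezes | $\Lambda$ for a helical tube: $R\asymp t^{1/2}$ |
|---|---|---|---|
| Square | acyclic | $(L,0)$ | $(L,-1)$ |
| Triangular | cyclic | $(L,0)$ | $(L,-1)$ |
| Cubic | acyclic | $(L,0,0),\ (0,L,0)$ | $(L,-1,0),\ (0,L,-1)$ |

Table 2: Generators of $\Lambda$ and the resulting dynamics, for every $q$.

Every non-zero vector of these subgroups has a coordinate of modulus at least $L$. For $L\ge2r+2$, all balls of radius $r$ in both tubes are therefore isomorphic to those of the infinite lattice. So for every $r$ there are two vertex-transitive lattices with identical balls of radius $r$, of which one freezes and the other equilibrates. **No criterion based on a bounded neighbourhood can decide freezing on all periodic lattices.**

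Helical tubes do have blocked states. The helical square tube is $\mathbb Z$ with bonds of lengths $1$ and $L$. For even $L\ge4$, tile it by the plaquettes $\{x,x+1,x+L,x+L+1\}$, with $x$ even and $x \bmod 2L\in[0,L)$. Give different colours to nearby plaquettes. Each spin then has two neighbours of its own colour, and its other two neighbours differ from each other. No spin can change. Theorem 2 shows that the quench equilibrates nonetheless.

## 5 Proof of the freezing criterion

### 5.1 Frozen dynamics on lattices with a trap

We first create ordered regions at a cost independent of $q$. Write $Q^+$ for a set $Q$ together with its neighbours.

**Lemma 4.** *For each finite connected set $Q$ there is an event $F_Q$ on which $Q$ is monochrome at time $1$. Its probability is at least some $p(Q)>0$, uniformly in the low temperature region and at $T=0$. For sets whose $Q^+$ are disjoint these events are independent, and given them the resulting colours are independent and uniform.*

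*Proof.* If $q<|Q^+|^2$, require that $Q$ is initially monochrome and that none of its clocks rings during $[0,1]$.

Otherwise, order $Q$ as $x_1,x_2,\dots$ so that each site after the first is adjacent to an earlier one. Require the following.

- The initial colours in $Q^+$ are distinct. This has probability at least $1/2$.
- The only rings in $Q^+$ during $[0,1]$ are one at each of $x_2,x_3,\dots$, in that order.
- Each of these sites takes the colour $a$ of $x_1$.

At each of these updates $n_a\ge1$, and every other colour occurs at most once among the neighbours. The total weight is at most $ze^{\beta n_a}+q\le(z+1)e^{\beta n_a}$. So $a$ is chosen with probability at least $1/(z+1)$, and this also holds at $T=0$.

In both cases the event involves only $Q^+$ and is symmetric under permutations of the colours. ∎

*Proof of Theorem 1.* A connected component of a trap is a trap with at least the same margin, so let $S$ be connected. Choose a translate $S'$ with $S^+\cap S'^+=\emptyset$. With probability at least $p(S)^2/2$, the two sets are monochrome with different colours at time $1$.

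While $S$ is monochrome, an update at $x\in S$ changes its colour with probability at most
$$\frac{z\,e^{\beta(\deg x-n_S(x))}+q}{e^{\beta n_S(x)}}\le(z+1)e^{-\beta\kappa}.$$
At $T=0$ this probability is zero. Both traps therefore survive for a time $e^{\beta\kappa}$ with probability at least $e^{-2|S|(z+1)}$, and forever at $T=0$.

As long as they survive, a fixed path joining them contains an unsatisfied edge. Hence $\varepsilon(t)\ge c$ in the stated range for $t\ge1$. For $t\le1$ we have $\varepsilon(t)\ge e^{-2}/2$, by requiring that the two ends of an edge start with different colours and are not updated. ∎

### 5.2 Domain walls on a tube without traps

From now on $T=0$ and $G$ is a tube without traps.

After replacing the translation $\theta$ by a power, we can split $V$ into finite *layers* $V_i=\theta^iV_0$ such that edges join equal or consecutive layers. Write $V_I$ for the union of the layers with index in $I$. By connectedness and periodicity, there is $r_0\ge1$ such that any two sites of $V_{[i,i+1]}$ are joined by a path in $V_{[i-r_0,i+r_0]}$.

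A *cut* is a set $A$ with $V_{\le-N}\subset A\subset V_{\le N}$ for some $N$. Its edge boundary $\partial A$ determines it. Let $b$ be the smallest value of $|\partial A|$, and call a cut *minimal* if it attains $b$. Let $k(A)$ be the index of the last layer contained in $A$, and put $w=b(2r_0+1)+1$.

A site outside a set can *join* it if at least half of its neighbours lie in the set. Joining does not increase the boundary, and a site that can join a set can also join any larger set not containing it.

The next lemma is essentially the deformability of minimal cuts from [7]. We include a proof in the form needed here.

**Lemma 5.**

*(a) Every minimal cut satisfies $V_{\le k(A)}\subset A\subset V_{<k(A)+w}$.*

*(b) Starting from $V_{\le0}$, or from $V_{\ge0}$, sites can join one at a time so that every site eventually belongs to the set.*

*Proof.* (a) If $V_j\subset A$, then $A\cup V_{\le j}$ is a cut with boundary contained in $\partial A$. By minimality it equals $A$. Likewise, $V_j\cap A=\emptyset$ implies $A\subset V_{<j}$. Every other layer meets both $A$ and its complement, so it has an edge of $\partial A$ within $r_0$ layers. There are at most $b(2r_0+1)$ such layers.

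(b) Let $U$ be the set of sites that can never join, starting from $V_{\le0}$. Each site of $U$ has more than half of its neighbours in $U$. Also $|\partial U|\le|\partial V_{\le0}|$, so $U$ is finite or contains a right half-tube. Define $U'$ in the same way from $V_{\ge0}$.

If both sets were infinite, $U\cap\theta^NU'$ would be a trap for large $N$. So one of them, say $U$, is finite. Since it is not a trap, it is empty.

Let $A_0\subset A_1\subset\cdots$ be a joining sequence from $V_{\le0}$ that exhausts $V$. The integers $|\partial A_n|$ are constant from some $n_0$ on. Each later site thus joins with exactly half of its neighbours, and these steps can be reversed. Hence $V\setminus A_{n_0}$ can be reached from $V\setminus A_n$ by joins, for every $n\ge n_0$.

For any $j$ we have $V\setminus A_n\subset V_{\ge j}$ when $n$ is large. So a fixed right half-tube can be reached from every $V_{\ge j}$. By translation, $U'$ is empty too. ∎

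Let $\mathcal M$ be the graph of minimal cuts, two cuts being adjacent if they differ at one site. By (a), it has finitely many vertices modulo $\theta$. It is also connected. Indeed, given two minimal cuts, add to both the joining sequence of a half-tube that they both contain. They remain minimal and eventually coincide.

Consider a configuration with one colour on a minimal cut $A$ and another colour elsewhere. No flip can lower the energy, so only tied sites flip, each at rate $1/2$. The cut performs the symmetric random walk on $\mathcal M$ with rate $1/2$ per edge. We call this the *wall walk*. Each step flips a site in the layers $[k(A),k(A)+w]$ and changes $k$ by at most $w$.

**Lemma 6.** *There is a function $X$ on $\mathcal M$, with $|X-k|\le C$, such that $X(A_t)$ is a martingale for the wall walk. Moreover:*

*(a) For $t\ge1$, the maximum $Y_t=\sup_{s\le t}|X(A_s)-X(A_0)|$ satisfies $\mathbb E Y_t^2\le Ct$, and $\mathbb P(Y_t\ge y)\le2e^{-cy^2/t}$ for $0\le y\le t$.*

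*(b) Let $A_t$ and $B_t$ be independent wall walks with $0\le k(B_0)-k(A_0)\le\ell$, where $\ell\ge1$. With probability at least $1/2$, $k(B_s)\le k(A_s)$ for some $s\le C\ell^2$.*

*Proof.* We use the standard corrector construction. Let $\mathcal L$ be the generator of the walk. The function $\mathcal Lk$ is periodic, and it has zero average because the rates are symmetric. Solving Poisson's equation on the finite quotient of $\mathcal M$ gives a periodic $\chi$ with $\mathcal L(k+\chi)=0$. Put $X=k+\chi$.

The martingale $X(A_t)$ has bounded jumps and a bounded jump rate. Part (a) follows from Doob's inequality and the exponential martingale inequality.

The function $\Gamma=\mathcal L(X^2)$ is periodic and non-negative. Its average $\bar\Gamma$ is positive because $X$ is not constant. Choose a periodic $\psi$ with $\mathcal L\psi=\bar\Gamma-\Gamma$. For $Z_t=X(B_t)-X(A_t)$, both
$$Z_t\qquad\text{and}\qquad (Z_t-Z_0)^2+\psi(A_t)+\psi(B_t)-2\bar\Gamma t$$
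are martingales. Thus $Z$ leaves an interval of length $\ell\ge1$ in mean time at most $C\ell^2$.

Choose $C_0$ so that $Z\le-C_0$ implies $k(B)\le k(A)$. Stop $Z$ when it leaves $(-C_0,\lambda\ell)$. For a large constant $\lambda$, optional stopping bounds the probability of leaving at the top by $1/4$. Markov's inequality for the exit time then gives (b). ∎

### 5.3 Survival of ordered domains

To follow ordered domains in an arbitrary environment, we couple the dynamics to a simpler process.

Fix $K$ so large that the following holds for minimal cuts $A,B$ with $Z=X(B)-X(A)\ge K$: we have $k(B)-k(A)\ge w+3$, and $B\setminus A$ contains more than $Z-K$ complete layers. A *label* is such a set $B\setminus A$.

A family of disjoint labels evolves as follows when the clock at $x$ rings.

- If a label contains more than half of the neighbours of $x$, then $x$ receives that label.
- Each label containing exactly half of the neighbours is given to $x$ with probability $1/2$. There are at most two such labels, and these outcomes are mutually exclusive.
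- In all remaining cases $x$ is left without a label.

A label is erased as soon as its $Z$ falls below $K$. Until then, no site is adjacent to both of its boundaries, so its two cuts perform independent wall walks.

Suppose that every label is monochrome. The colour of a label holding more than half of the neighbours of $x$ is chosen with probability one. The colour of a label holding exactly half is chosen with probability at least $1/2$, since at most one other colour can tie with it. If two labels hold half each, no further colour is present.

We can therefore draw the label first and give $x$ the colour of that label. If there is no label, we draw the colour from the remaining probability. The colours then follow the Potts dynamics, **each label keeps its colour**, and the motion of the labels does not depend on the colours. Erasing further labels does not affect this coupling.

To start the process, fix a label $B\setminus A$ with $Z\ge K+1$ and a finite connected set $Q$ containing it. Choose $g$ so that the sets $\theta^{jg}Q^+$, $j\in\mathbb Z$, are disjoint. At time $1$, create the label $\theta^{jg}(B\setminus A)$ whenever $F_{\theta^{jg}Q}$ occurs. By Lemma 4, labels are created independently with probability at least $p(Q)$, and their colours are independent and uniform.

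**Lemma 7.**

*(a) $\varepsilon(t)\ge c\,t^{-1/2}$ for $t\ge1$.*

*(b) For large $t$, the probability that no layer with index in $[-t^{3/4},0]$ is monochrome at time $t$ is at most $1/t$.*

*Proof.* (a) By optional stopping, the variable $Z$ of a label reaches $K+\lambda\sqrt t$ before the label is erased with probability at least $1/(\lambda\sqrt t+C)$. For a large constant $\lambda$, Lemma 6(a) shows that it then survives for a further time $t$ with probability at least $1/2$. By translation invariance, the labels alive at time $t\ge2$ thus have density at least $c\,t^{-1/2}$ per layer.

Given the motion of the labels, two consecutive survivors have different colours with probability at least $1/2$. In that case there is an unsatisfied edge between the last complete layer of the first and the first complete layer of the second. Different consecutive pairs give different edges. This proves (a) for $t\ge2$, and monotonicity covers $1\le t\le2$.

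(b) The stopped process $Z-K$ is a martingale which starts at a value at least $1$ and is negative at erasure. So each created label satisfies
$$\mathbb E\big[(Z_t-K)\,\mathbf 1_{\{\text{alive at }t\}}\big]\ge1. \tag{1}$$

Put $\ell=g\lceil t^{2/3}\rceil$ and divide the tube into windows of $3\ell$ layers. Keep only the labels created in the middle third of a window. Erase a label also when one of its cuts has moved by $\ell/2$ layers. For large $t$ the labels stay away from the ends of their windows, so the label systems of different windows are independent.

By Lemma 6(a) and the Cauchy–Schwarz inequality, the extra erasure lowers the left side of (1) by at most $C\sqrt t\,e^{-ct^{1/3}}$. This is below $1/2$ for large $t$.

The sum of $Z_t-K$ over the living labels of one window therefore has mean at least $c\ell$. It is at most $3\ell$, because the labels are disjoint and each contains more than $Z_t-K$ layers. Hence a window contains a living label, and so a monochrome layer, with probability at least $c$.

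The interval $[-t^{3/4},0]$ contains at least $ct^{1/12}$ windows. All of them fail with probability at most $e^{-ct^{1/12}}\le1/t$. ∎

### 5.4 Dissipation at the boundary of an ordered domain

Put $D=2w+3$. Layer $i$ is a *front* if it is monochrome and layer $i+1$ contains a different colour. The front is *clean* if, on $V_{[i-D,i+D]}$, the configuration agrees with a two-colour configuration given by a minimal cut. That cut then has $k=i$. Otherwise the front is *dirty*.

Let $\rho(t)$ and $u(t)$ be the probabilities that layer $0$ is a clean front and a dirty front, respectively.

The next lemma rests on a principle from [9, 12]: a pattern whose energy can be lowered by a bounded sequence of updates must be rare.

**Lemma 8.** $\;u(t)\le C\,[\varepsilon(t)-\varepsilon(t+1)]$.

*Proof.* We show that near a dirty front at $0$, some sequence of allowed updates, of bounded length and range, strictly lowers the energy. With probability at least $c$, exactly this sequence is performed in that region during the next unit of time. The energy balance then gives the lemma.

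Let $a$ be the colour of layer $0$, and put $M=D+w+2r_0$.

*Case 1: $V_{[0,M]}$ contains more than $b$ unsatisfied edges.* By Lemma 5(b), finitely many joins turn a minimal cut contained in $V_{\le0}$ into a minimal cut $B\supset V_{\le M}$. Give colour $a$, in order, to the joining sites that lie in positive layers. Each has at least half of its neighbours of colour $a$ when its turn comes, so these updates are allowed.

At the end, $B\cap V_{\ge0}$ is monochrome. More than $b$ edges have become satisfied, and only edges of $\partial B$ can have become unsatisfied. The energy has decreased. The mirror argument applies to any monochrome layer $j$ for which $V_{[j-M,j]}$ contains more than $b$ unsatisfied edges.

*Case 2: $V_{[0,M]}$ contains at most $b$ unsatisfied edges.* A layer that is not monochrome has an unsatisfied edge within $r_0$ layers. So one of the $w$ layers $r_0+1,\dots,r_0+w$ is monochrome. Call it $j$, and call its colour $a'$.

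Suppose that $a'=a$. The sites between layers $0$ and $j$ whose colour is not $a$ form a finite non-empty set. No subset of it is a trap, so its sites can be given colour $a$ one at a time by allowed updates. This lowers the energy.

Suppose that $a'\ne a$, and write $\sigma_x$ for the colour of $x$. Consider the cuts
$$A=V_{\le0}\cup\{x\in V_{[1,j]}:\sigma_x=a\},\qquad A'=V_{\le0}\cup\{x\in V_{[1,j]}:\sigma_x\ne a'\}.$$
Both boundaries consist of unsatisfied edges of $V_{[0,j]}$, and both have at least $b$ edges. Hence $A=A'$ is minimal, and $\partial A$ contains all the unsatisfied edges of $V_{[0,M]}$.

If $V_{[j-M,j]}$ contains a further unsatisfied edge, the mirror of Case 1 applies at layer $j$. If it does not, then $V_{[j-M,0]}$ and $V_{[j,M]}$ contain no unsatisfied edge. By the choice of $r_0$, the colour is then $a$ on $V_{[j-M+r_0,\,0]}$ and $a'$ on $V_{[j,\,M-r_0]}$. These ranges reach $-D$ and $D$, so the front is clean, contrary to our assumption. ∎

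Clean fronts cannot remain dense either, because they diffuse into each other.

**Lemma 9.** *For all integers $n\ge0$ and all large integers $s$,*
$$\rho(n)\le C\,[\varepsilon(n)-\varepsilon(n+s+1)]+Cs^{-1/2}.$$

*Proof.* Consider a clean front at $i$ and the next change of colour in $V_{[i-D,i+D]}$. Away from the two extreme layers, the only possible changes are steps of the wall walk, with their usual rates.

After the change, the configuration on $V_{[i-D+1,i+D-1]}$ is still given by a minimal cut, located at some $i'$ with $|i'-i|\le w$. Layer $i'$ is a front. If it is clean, it has this same cut. Thus a clean front can be followed as a wall walk until it becomes dirty.

Two clean fronts are at least $D$ layers apart. Their steps use disjoint clocks, so they move independently, and they cannot pass each other while both are clean.

Put $\ell=\lfloor c\sqrt s\rfloor$, with $c$ small. At time $n$, divide the tube into blocks of $\ell$ layers and pair the clean fronts within each block, leaving at most one unpaired. The density of pairs is at least $\frac12(\rho(n)-1/\ell)$. By Lemma 6(b), a member of any given pair becomes dirty within time $s-1$ with probability at least $1/2$.

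Suppose that a front becomes dirty at layer $i'$. With probability at least $c$, no clock rings in $V_{[i'-D,i'+D]}$ before the next integer time. In that case we record this integer time and the layer $i'$, which is then still a dirty front.

Two fronts cannot produce the same record. If they become dirty simultaneously, their positions differ, since $D>2w$. If one does so later, it cannot move to $i'$, because that would need a ring in the quiet window. Nor can it already be clean at $i'$, because that layer is dirty.

Counting records by translation invariance gives
$$\sum_{n'=n+1}^{n+s}u(n')\ge c\,\big(\rho(n)-1/\ell\big).$$
Lemma 8 and the monotonicity of $\varepsilon$ complete the proof. ∎

### 5.5 Not frozen dynamics on tubes without traps

*Proof of Theorem 2.* Lemma 7(a) gives $R(t)\le Ct^{1/2}$. It remains to bound $\varepsilon$ from above.

Suppose that $V_{[0,1]}$ contains an unsatisfied edge at a large integer time $n$. Let $i$ be the last monochrome layer in $[-n^{3/4},0]$. By Lemma 7(b), it exists except on an event of probability at most $1/n$.

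Layer $i$ is a front. If it is clean, then layer $i+w$ is monochrome, which forces $i>-w$. A union bound gives
$$\varepsilon(n)\le C\big[\rho(n)+n^{3/4}u(n)+1/n\big]. \tag{2}$$

Take large integers $t$ and $s$ with $t^{3/4}\le s\le t$, and put $\Delta=\varepsilon(t)-\varepsilon(t+2s)$. By Lemma 8, some integer $n\in[t,t+s)$ satisfies $u(n)\le C\Delta/s$. For this $n$ we have $n^{3/4}u(n)\le C\Delta$. Lemma 9 gives $\rho(n)\le C\Delta+Cs^{-1/2}$. Inserting both bounds in (2),
$$\varepsilon(t+2s)\le\varepsilon(n)\le C\Delta+Cs^{-1/2}.$$
Rearranging, there is $\alpha<1$, depending only on $G$, such that
$$\varepsilon(t+2s)\le\alpha\,\varepsilon(t)+Cs^{-1/2}. \tag{3}$$

Choose $\delta\in(0,1/3)$ so small that $\alpha'=\alpha(1-2\delta)^{-1/2}<1$. For a large integer $t'$, apply (3) with $s=\lfloor\delta t'\rfloor$ and $t=t'-2s$. This gives
$$\sqrt{t'}\,\varepsilon(t')\le\alpha'\sqrt t\,\varepsilon(t)+C,\qquad t<t'.$$
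By induction, $\sqrt t\,\varepsilon(t)$ is bounded on the integers. By monotonicity it is bounded for all $t\ge1$. No constant depends on $q$. The last assertion of the theorem follows from Theorem 1. ∎

## 6 Conclusions

The unitary structure does not decide between freezing and equilibration. Cyclic lattices with traps freeze in two and three dimensions for every $q$, and their plateaus can last much longer than $e^{1/T}$. The acyclic square and cubic lattices equilibrate when rolled into helical tubes of any width. Straight tubes with the same local geometry freeze.

On tubes the question is now settled for all $2\le q\le\infty$. A trap implies freezing, and the absence of traps implies that $R(t)$ is of order $t^{1/2}$. Blocked states alone do not imply freezing, because surviving ordered domains invade them.

We have not determined the long-time behaviour of the infinite square, cubic and triangular lattices, none of which has a trap. The constants in Theorem 2 depend on the width of the tube, so the theorem is compatible with the plateaus measured in [4, 5]. The step that does not extend to $d\ge2$ is Lemma 7. There the boundary of an ordered domain has curvature, and the size of a label is no longer a martingale.
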